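\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\sh}{\mathrm{share}}
\newcommand{\dist}{\mathrm{dist}}

\title{Instance-Optimal Prior-Independent $b$-Matching Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ordinal mechanisms that distribute $m$ items among $n$ agents with quotas $b_1,\dots,b_n$, when valuations come from unknown agent-specific distributions. Assuming that each agent's favorite bundle is uniformly random, Caragiannis, Gkatzelis, and Homrighausen gave a mechanism whose distortion is within a factor $1.0765$ of optimal for every quota vector. They asked whether this \emph{distortion gap} can be reduced to $1$, ideally by a simple one-pass mechanism. We show that it can: the optimal distortion is exactly $(1-\prod_i(1-b_i/m))^{-1}$, and a one-pass mechanism attains it with $n-1$ biased coin flips. We then prove that the optimal gap in the secretary model is $(1+\sqrt3)/2$, and that the optimal distortion for subadditive valuations is $2$, again attained in one pass. Finally, we drop the assumption on favorite bundles and compete with mechanisms that know the distribution of the rankings. We determine the optimal gap up to a constant factor for every quota vector. It equals $2$ for one-to-one matching, and its worst-case value is $(1+o(1))\ln n/\ln\ln n$, regardless of the number of items.
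\end{abstract}

\section{Introduction}

In a $\bb$-matching problem, $m$ indivisible items are distributed among $n$ agents. Agent $i$ may receive at most $b_i$ items, and the quotas add up to $m$. Assigning courses to students and papers to reviewers are typical examples. Mechanisms for such tasks are usually \emph{ordinal}: they see how the agents rank the items, but not how much they value them. The resulting loss in social welfare is measured by the \emph{distortion}~\cite{PR06,AFSV21}.

On adversarial inputs, this loss grows polynomially with $n$, even for normalized values~\cite{FFZ14}. Caragiannis, Gkatzelis, and Homrighausen~\cite{CGH26} showed that it becomes constant in a broad stochastic model. Each agent draws her valuation from her own distribution, which the mechanism does not know. The only requirement is that the set of her $b_i$ best items is uniformly random; such distributions are called \emph{unbiased-favorites} (UF). They proved that the optimal distortion is $e/(e-1)$ in the worst case over quota vectors.

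Most quota vectors allow better guarantees, so they also introduced the \emph{distortion gap}, the largest factor by which a mechanism misses the optimal distortion of a quota vector. Their three-phase mechanism RSBS has gap at most $1.0765$, and their best one-pass mechanism has gap $2-2/e\approx1.264$. They left open whether gap $1$ is possible, and what can be achieved without the UF assumption. This leads to the following question:

\begin{center}
\emph{Can a simple prior-independent mechanism be exactly optimal for every quota vector,\\ and how close to optimal can one get when the priors are arbitrary?}
\end{center}

\subsection{Our Results}

\paragraph{Distortion gap $1$ in one pass (Section~\ref{sec:main}).}
Our main result is that the optimal distortion for every quota vector $\bb$ is exactly $1/\rho(\bb)$, where
\[
\rho(\bb)=1-\prod_{i=1}^n\left(1-\frac{b_i}{m}\right).
\]
It is attained by the \emph{Front-or-Back} (FB) mechanism. FB builds a queue by placing each agent at its front or its back according to a biased coin. The agents then take, in turn, those of their favorite items that remain. Knowledge of the prior cannot improve this guarantee. This answers the main open question of~\cite{CGH26} and shows that the instance-wise lower bound of that paper is always tight. The one-pass lower bound of $2-2/e$ in~\cite{CGH26} concerns deterministic orderings, and so does not apply to FB.

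\paragraph{Secretary mechanisms (Section~\ref{sec:secretary}).}
When agents arrive in uniformly random order, the optimal gap was known to lie between $4/3$ and $e/(e-1)\approx1.582$~\cite{CGH26}. We improve both bounds to $(1+\sqrt3)/2\approx1.366$. The mechanism that attains this gap also has distortion at most $e/(e-1)$.

\paragraph{Subadditive valuations (Section~\ref{sec:subadditive}).}
The guarantees of~\cite{CGH26} extend to submodular valuations, and those of FB extend to XOS valuations. For subadditive valuations, we show that the optimal distortion is $2$. It is attained by a one-pass mechanism that works for any fixed ordering of the agents.

\paragraph{Arbitrary priors (Section~\ref{sec:general}).}
Without the UF assumption, some priors force distortion $n$, so the gap is the informative measure. We extend it by comparing with the best mechanism that knows the distribution of the rankings. For every $\bb$, the optimal gap is $\Theta(h)$, where $h$ is the largest integer such that at least $h^h$ agents have quota at least $h$. For one-to-one matching it is exactly $2$. Its supremum over all quota vectors with $n$ agents is $(1+o(1))\ln n/\ln\ln n$.

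\subsection{Related Work}

The model and the distortion gap are due to~\cite{CGH26}. Earlier average-case analyses of one-to-one matching considered Random Priority under identically distributed values~\cite{DGZ17,GZ19}.

Our starting point is that, under UF priors, each item poses a \emph{contention resolution} problem. Suppose that agents request an item independently, with probabilities $x_i$. Feige and Vondr\'ak~\cite{FV10} showed that every requesting agent can be made to win with probability $(1-\prod_i(1-x_i))/\sum_ix_i$. Costello, Tetali, and Tripathi~\cite{CTT12} showed how to realize feasible winning probabilities by a random priority order. Once the connection is made, the existence of a mechanism with gap $1$ can also be deduced from these results. What Section~\ref{sec:main} adds is the connection itself and an explicit linear-time rule with a short direct analysis.

Our secretary mechanism uses, in one of its two cases, the exponential acceptance rule of Lee and Singla~\cite{LS18}. Our secretary lower bound is modeled on the $\sqrt3-1$ barrier of Correa, Saona, and Ziliotto~\cite{CSZ21} for the prophet secretary problem. For subadditive valuations, the factor $2$ goes back to Feige's offline oblivious rounding~\cite{F09}, which also exploits the symmetry between a bundle and its complement. Symmetry arguments of a similar flavor appear in the online setting in work of Correa and Cristi~\cite{CC23}. The uniform distribution of favorite bundles allows us an elementary one-pass construction.

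Contention resolution without knowledge of the distribution was studied by Fu et al.~\cite{FLT22}, who ruled out constant guarantees for graphic and transversal matroids. Lemma~\ref{lem:planted} adapts their idea of hiding a planted structure among random look-alikes. For a single item, Dughmi, Livanos, and Nuti~\cite{DLN26} show that schemes without samples cannot beat $1/2$, which is the counterpart of our lower bound for one-to-one matching.

\section{Preliminaries}

There are $n\ge2$ agents with positive integer quotas $\bb=(b_1,\dots,b_n)$, and $m=\sum_ib_i$ items. We write $x_i=b_i/m$, so that $\sum_ix_i=1$. A \emph{matching} $M$ gives each agent $i$ a set $M_i$ of at most $b_i$ items, and these sets are disjoint. As in~\cite{CGH26}, items may remain unassigned. Distributing them afterwards can only increase the welfare.

Agents draw their valuations $v_i$ independently, from a profile of distributions $\cF=(F_1,\dots,F_n)$ with finite means. Unless stated otherwise, valuations are non-negative and additive. The social welfare of a matching is $\mathrm{SW}=\sum_iv_i(M_i)$, and $\mathrm{OPT}$ is its maximum. Each $v_i$ induces a ranking $\succ_i$ of the items, with ties broken uniformly at random. Let $\tp_k(\succ)$ be the set of the first $k$ items of a ranking $\succ$. The items in $S_i=\tp_{b_i}(\succ_i)$ are the \emph{favorite} items of agent $i$. The profile $\cF$ is UF if every $S_i$ is a uniformly random set of $b_i$ items. In that case, $\Pr[g\in S_i]=x_i$ for every item $g$.

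An \emph{ordinal mechanism} $\cM$ maps $\bb$ and the rankings to a random matching. It is \emph{one-pass} if it approaches the agents in some, possibly random, order and fixes $M_i$ before seeing the ranking of any later agent. The \emph{welfare ratio} of $\cM$ on $\cF$ is $\E[\mathrm{OPT}]/\E[\mathrm{SW}]$. Its distortion $\dist(\cM,\bb)$ is the supremum of this ratio over UF profiles. Its distortion and distortion gap over all instances are
\[
\dist(\cM)=\sup_\bb\dist(\cM,\bb)
\qquad\text{and}\qquad
\mathrm{distgap}(\cM)=\sup_\bb\frac{\dist(\cM,\bb)}{\inf_{\cM'}\dist(\cM',\bb)}.
\]

It will be convenient to eliminate the cardinal values. Let $\cD=(D_1,\dots,D_n)$ be a profile of distributions over rankings, not necessarily UF. Define
\[
\sh(\cM,\cD)=\min\ \frac1k\,\E\big[\,|M_i\cap\tp_k(\succ)|\ \big|\ {\succ_i}={\succ}\,\big],
\]
where the minimum is over agents $i$, rankings $\succ$ in the support of $D_i$, and $k\in[b_i]$. The next lemma refines the upper and lower bound templates of~\cite{CGH26} into an equality.

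\begin{lemma}\label{lem:share}
The supremum of the welfare ratio of $\cM$ over all profiles $\cF$ that induce $\cD$ equals $1/\sh(\cM,\cD)$.
\end{lemma}

\begin{proof}
Let $c=\sh(\cM,\cD)$ and condition on $v_i$ and $\succ_i$. The matching depends on $v_i$ only through $\succ_i$. For $k\le b_i$, let $w_k$ be the value of the $k$-th item of agent $i$, and set $w_{b_i+1}=0$. Then
\[
\E[v_i(M_i)]\ge\sum_{k=1}^{b_i}(w_k-w_{k+1})\,\E\big[|M_i\cap\tp_k(\succ_i)|\big]\ge c\sum_{k=1}^{b_i}k(w_k-w_{k+1})=c\cdot v_i(S_i).
\]
Since $\mathrm{OPT}\le\sum_iv_i(S_i)$, the welfare ratio is at most $1/c$.

Conversely, let $(i,\succ,k)$ attain the minimum. Each agent $j$ draws a ranking from $D_j$ and has value $\eta(m-t)$ for the item in position $t$, where $\eta>0$. Whenever agent $i$ draws $\succ$, we add $1$ to her values for the items of $\tp_k(\succ)$. This profile induces $\cD$, and its welfare ratio tends to $1/c$ as $\eta\to0$.
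\end{proof}

\section{Tight Distortion Bounds for Every Instance}\label{sec:main}

In this section, we determine the optimal distortion of every quota vector. We abbreviate $\rho=\rho(\bb)$.

\subsection{A Lower Bound for Known Priors}

The first part of the next theorem is the counting argument of~\cite{CGH26}. The second part shows that the bound is not caused by ignorance of the prior.

\begin{theorem}\label{thm:lower}
For every UF profile $\cD$ and every ordinal mechanism $\cM$, we have $\sh(\cM,\cD)\le\rho$. Moreover, for every $\varepsilon\in(0,1)$ there is a UF profile $\cF$ on which every ordinal mechanism, even one that knows $\cF$, has welfare ratio at least $(1-\varepsilon)^{n-1}/\rho$.
\end{theorem}

\begin{proof}
Each item belongs to $\bigcup_iS_i$ with probability $\rho$. Hence,
\begin{equation}\label{eq:count}
m\cdot\sh(\cM,\cD)\le\sum_i\E\big[|M_i\cap S_i|\big]\le\E\Big[\Big|\bigcup_iS_i\Big|\Big]=\rho m.
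\end{equation}
For the second part, call each agent \emph{interested} independently with probability $\varepsilon$. An interested agent $i$ has value $1$ for the items of a uniformly random set of size $b_i$. All other values are $0$. The ranking of an agent is uniform whether or not she is interested, so the rankings are independent of the set of interested agents. By~\eqref{eq:count}, we get $\E[\mathrm{SW}]\le\varepsilon\rho m$. Counting only outcomes with exactly one interested agent gives $\E[\mathrm{OPT}]\ge\varepsilon(1-\varepsilon)^{n-1}m$.
\end{proof}

\subsection{The Front-or-Back Mechanism}

For $k\in[n]$, let
\[
P_k=\prod_{j\le k}(1-x_j)\qquad\text{and}\qquad c_k=\frac{1-P_k}{x_1+\dots+x_k}.
\]
Note that $c_1=1$ and $c_n=\rho$. For $k\ge2$, let
\begin{equation}\label{eq:coin}
a_k=\frac{c_{k-1}-P_{k-1}}{1-P_{k-1}+c_{k-1}x_k}.
\end{equation}
Mechanism FB is given as Algorithm~\ref{alg:fb}. The agents may be numbered arbitrarily, and building the queue takes $O(n)$ arithmetic operations.

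\begin{algorithm}[h]
\caption{The Front-or-Back Mechanism}\label{alg:fb}
\begin{algorithmic}[1]
\State Start with a queue that contains only agent $1$
\For{$k=2,\dots,n$}
\State Put agent $k$ at the front with probability $a_k$, and at the back otherwise
\EndFor
\For{each agent $i$, from the front of the queue to the back}
\State Give agent $i$ all items of $S_i$ that are still unassigned
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Warm-up (two agents).}
For $n=2$, we have $a_2=x_1$, so each agent goes first with probability equal to the \emph{other} agent's fraction of the items. Agent $1$ loses a given favorite item only if agent $2$ goes first and also wants it, which has probability $x_1x_2$. The same holds for agent $2$. Thus, both obtain each favorite item with probability $1-x_1x_2=\rho$.

\paragraph{Analysis for general instances.}
Putting a new agent at either end of the queue affects all earlier agents by the same factor. A single coin therefore suffices to keep all agents on an equal footing.

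\begin{theorem}\label{thm:fb}
Under every UF profile, and conditioned on her valuation and ranking, each agent receives each of her favorite items from FB with probability exactly $\rho(\bb)$. Consequently, $\dist(\mathrm{FB},\bb)=1/\rho(\bb)$ for every $\bb$, and FB has distortion gap $1$.
\end{theorem}

\begin{proof}
Let $\pi_k$ be the queue after agent $k$ has been inserted. For $i\le k$, let $w_i(\pi_k)$ be the product of $1-x_j$ over the agents $j$ ahead of $i$ in $\pi_k$. The sum of the terms $x_iw_i(\pi_k)$ telescopes along the queue, so for every outcome of the coins,
\begin{equation}\label{eq:telescope}
\sum_{i\le k}x_i\,w_i(\pi_k)=1-P_k.
\end{equation}

\begin{lemma}\label{lem:fb}
Every $a_k$ lies in $[0,1]$, and $\E[w_i(\pi_k)]=c_k$ for all $i\le k\le n$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being immediate. Let $k\ge2$. Since $P_{k-1}\le w_1(\pi_{k-1})\le1$, the induction hypothesis gives $P_{k-1}\le c_{k-1}\le1$. The numerator in~\eqref{eq:coin} thus lies in $[0,1-P_{k-1}]$, and $a_k\in[0,1]$.

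The coin of agent $k$ is independent of $\pi_{k-1}$. Therefore,
\[
\E[w_k(\pi_k)]=a_k+(1-a_k)P_{k-1},\qquad
\E[w_i(\pi_k)]=(1-a_kx_k)\,c_{k-1}\quad\text{for }i<k.
\]
By~\eqref{eq:coin}, these two quantities are equal. Taking expectations in~\eqref{eq:telescope} shows that their common value is $c_k$.
\end{proof}

Now condition on $v_i$ and $\succ_i$, and let $g\in S_i$. Agent $i$ receives $g$ if and only if no agent ahead of her has $g$ as a favorite. Given the queue, this has probability $w_i(\pi_n)$. By Lemma~\ref{lem:fb}, the overall probability is $c_n=\rho$. Lemma~\ref{lem:share} gives $\dist(\mathrm{FB},\bb)\le1/\rho$, and Theorem~\ref{thm:lower} shows that no mechanism does better.
\end{proof}

\section{Secretary Matching Mechanisms}\label{sec:secretary}

A \emph{secretary mechanism} is a one-pass mechanism that must approach the agents in uniformly random order. Throughout this section, $u=\sqrt3-1$. We will use the identities $1-u^2/2=u$ and $1/u=(1+\sqrt3)/2$.

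\subsection{A Lower Bound}

\begin{theorem}
Every secretary mechanism has distortion gap at least $(1+\sqrt3)/2$.
\end{theorem}

\begin{proof}
Let $r\ge2$ and $m=r^2$. Agent $1$ has quota $m-r$, and $r$ further agents have quota $1$. All rankings are uniformly random. Let $c$ be the share of the mechanism, let $Y=|M_1|/m\in[0,1]$, and let $J$ be the number of agents who arrive after agent $1$. Thus, $J$ is uniform on $\{0,\dots,r\}$.

The share of agent $1$ gives $x_1c\le\E[Y]$. Now condition on the arrival order and on $M_1$. The top item of an agent who arrives after agent $1$ is still uniform, so it lies in $M_1$ with probability $Y$. Averaging over the $r$ small agents gives $c\le1-\E[YJ/r]$. Adding $u$ times the first inequality to the second, we obtain
\[
(1+ux_1)\,c\le1+\E\big[Y(u-J/r)\big]\le1+\E\big[(u-J/r)^+\big].
\]
As $r\to\infty$, we have $x_1\to1$, and the right-hand side tends to $1+u^2/2=u(1+u)$. Hence, $c\le u+o(1)$, and the distortion is at least $1/u-o(1)$ by Lemma~\ref{lem:share}. By Theorem~\ref{thm:fb}, the optimal distortion on this instance is $1/\rho\le1/x_1=1+o(1)$.
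\end{proof}

\subsection{The Late Start Mechanism}

The \emph{Late Start} (LS) mechanism draws $n$ independent uniform numbers from $[0,1]$ and uses the $k$-th smallest as the \emph{time} of the $k$-th arrival. Since the order is uniform, the agents' times are independent and uniform. An agent $i$ with time $t$ is \emph{served} with probability $p_i(t)$, independently of the others. If served, she receives all her unassigned favorite items. The probabilities are chosen as follows.
\begin{itemize}
\item If $x_i\le5/6$ for all $i$, then $p_i(t)=e^{-x_it}$, as in~\cite{LS18}.
\item Otherwise, the unique agent with $x_i>5/6$ is served if and only if $t\ge1-u$, and all other agents are always served.
\end{itemize}

\begin{theorem}
Mechanism LS has distortion at most $e/(e-1)$ and distortion gap at most $(1+\sqrt3)/2$.
\end{theorem}

\begin{proof}
Conditioned on her ranking, agent $i$ receives a given favorite item with probability
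\[
q_i=\int_0^1p_i(t)\prod_{j\ne i}\left(1-x_j\int_0^tp_j(s)\,ds\right)dt.
\]
By Lemma~\ref{lem:share} and Theorem~\ref{thm:lower}, it suffices to prove $q_i\ge\max\{1-1/e,\ u\rho\}$. We use the inequality $\prod_j(1-y_j)\ge1-\sum_jy_j$ for $y_j\in[0,1]$. Applied to a set $A$ of agents and to its complement, it gives
\begin{equation}\label{eq:split}
\rho\le1-\alpha(1-\alpha),\qquad\text{where }\alpha=\sum_{i\in A}x_i.
\end{equation}

In the first case, the $j$-th factor in the product is $e^{-x_jt}$, so $q_i=\int_0^1e^{-t}\,dt=1-1/e$. Some set $A$ has $\alpha\in[1/6,5/6]$: take one agent with $x_i\ge1/6$ if there is one, and otherwise add agents until $\alpha$ reaches $1/6$. By~\eqref{eq:split}, we have $u\rho\le31u/36<0.631<1-1/e$.

In the second case, say $x_1=1-\varepsilon$ with $\varepsilon<1/6$. The other $x_j$ add up to $\varepsilon$. Hence,
\begin{align*}
q_1&\ge\int_{1-u}^1(1-\varepsilon t)\,dt\ge u-\frac\varepsilon2,\\
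q_i&\ge\int_0^1\big(1-\varepsilon t-(t-1+u)^+\big)\,dt=1-\frac\varepsilon2-\frac{u^2}2=u-\frac\varepsilon2\qquad\text{for }i\ne1.
\end{align*}
We have $u-\varepsilon/2>u-1/12>1-1/e$. Finally,~\eqref{eq:split} with $A=\{1\}$ gives $u\rho\le u-5u\varepsilon/6\le u-\varepsilon/2$.
\end{proof}

\section{Subadditive Valuations}\label{sec:subadditive}

In this section, valuations are monotone set functions with $v_i(\emptyset)=0$ and $v_i(A\cup B)\le v_i(A)+v_i(B)$. An ordinal mechanism may see each agent's ranking of all bundles. The favorite bundle $S_i$ is her top-ranked bundle of size $b_i$, and UF again means that $S_i$ is uniform. By monotonicity, $\mathrm{OPT}\le\sum_iv_i(S_i)$.

\begin{theorem}
For subadditive valuations, every ordinal mechanism has distortion at least $2$.
\end{theorem}

\begin{proof}
Give all $n$ agents quota $b$, and draw each $S_i$ uniformly. Let $v_i(A)$ be $2$ if $A\supseteq S_i$, be $0$ if $A=\emptyset$, and be $1$ otherwise. This function is monotone and subadditive. Two favorite bundles are disjoint with probability at most $(1-1/n)^b$. If no two are disjoint, at most one agent receives her entire favorite bundle. So, for large $b$, the expected number of agents who do is at most $2$, and some agent has expected value at most $1+2/n$.

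Multiply the valuations of all other agents by $\eta>0$, which changes no ranking. As $\eta\to0$, the welfare ratio approaches a limit of at least $2/(1+2/n)$. Now let $n\to\infty$.
\end{proof}

For the upper bound, it is not enough to deliver each favorite item with probability $1/2$. We arrange for the part of $S_i$ that agent $i$ receives to be distributed exactly like the part that she misses.

The \emph{Shadow} mechanism approaches the agents in any fixed order $1,\dots,n$. Let $U_i$ be the set of items assigned before agent $i$. The mechanism draws a uniformly random \emph{shadow} set $W_i\subseteq[m]\setminus U_i$ of size $\sum_{j<i}b_j-|U_i|$. This is possible because $|U_i|\le\sum_{j<i}b_j\le m$. It then draws a set $R_i$ uniformly among all subsets of $S_i\setminus(U_i\cup W_i)$, and assigns $M_i=(S_i\cap W_i)\cup R_i$.

\begin{theorem}
For subadditive valuations, the Shadow mechanism has distortion at most $2$.
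\end{theorem}

\begin{proof}
We show by induction that $(|U_i|,|W_i|)$ has the same distribution as $(|W_i|,|U_i|)$. For $i=1$, both sets are empty. Assume that the claim holds for $i$.

The favorite bundles are independent and uniform, and the mechanism treats all items alike. So the distribution of $(U_i,W_i)$ is invariant under permutations of the items. Given the two sizes, it is therefore uniform over pairs of disjoint sets. It follows that $(U_i,W_i)$ has the same distribution as $(W_i,U_i)$. This pair is also independent of $(v_i,S_i)$.

Condition on $(v_i,S_i)$. Consider the map that swaps $U_i$ with $W_i$ and replaces $R_i$ by its complement in $S_i\setminus(U_i\cup W_i)$. This map preserves the distribution of $(U_i,W_i,R_i)$, and it exchanges $M_i$ with $S_i\setminus M_i$. Hence, it also exchanges
\[
|U_{i+1}|=|U_i|+|M_i|\qquad\text{and}\qquad|W_{i+1}|=|W_i|+|S_i\setminus M_i|,
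\]
which completes the induction. The same symmetry, together with subadditivity, gives
\[
2\,\E[v_i(M_i)]=\E[v_i(M_i)+v_i(S_i\setminus M_i)]\ge v_i(S_i).
\]
Taking expectations and summing over the agents proves the theorem.
\end{proof}

\section{Bounding the Distortion Gap for Arbitrary Priors}\label{sec:general}

We return to additive valuations and allow any profile $\cD$ of independent ranking distributions. Let $c^*(\cD)=\max_\cM\sh(\cM,\cD)$; the maximum exists by compactness. By Lemma~\ref{lem:share}, $1/c^*(\cD)$ is the best distortion achievable by a mechanism that knows $\cD$. The optimal gap of a prior-independent mechanism on $\bb$ is then
\[
\Gamma(\bb)=\inf_\cM\ \sup_\cD\ \frac{c^*(\cD)}{\sh(\cM,\cD)}.
\]
Theorems~\ref{thm:lower} and~\ref{thm:fb} give $c^*(\cD)=\rho(\bb)$ for every UF profile. Restricting $\cD$ to such profiles thus recovers the distortion gap of~\cite{CGH26}. Let $h(\bb)$ be the largest integer $h$ such that at least $h^h$ agents have quota at least $h$.

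\begin{theorem}\label{thm:general}
The following statements hold.
\begin{enumerate}
\item[(i)] For one-to-one matching, $\Gamma(\bb)=2$.
\item[(ii)] For every $\bb$, $\Gamma(\bb)=\Theta(h(\bb))$. More precisely, $(1-o(1))h\le\Gamma(\bb)\le(3+o(1))h$ as $h=h(\bb)\to\infty$.
\item[(iii)] The supremum of $\Gamma(\bb)$ over quota vectors with $n$ agents is $(1+o(1))\ln n/\ln\ln n$.
\end{enumerate}
\end{theorem}

The proof combines one lower bound construction with two mechanisms.

\subsection{A Lower Bound from a Hidden Group}

\begin{lemma}\label{lem:planted}
Let $k,r\ge2$ be integers and $N=(kr)^{k+1}$. If at least $kN$ agents have quota at least $k$, then $\Gamma(\bb)\ge k(r-1)/(r+1)$.
\end{lemma}

\begin{proof}
Form $N$ groups of $k$ agents with quota at least $k$. Reserve a \emph{private block} of $b_i-1$ items for each agent $i$ in a group, and of $b_i$ items for every other agent. This leaves $kN\ge N+k-1$ items. Among them, choose an item $g_w$ for each group $w$, and a further set $G$ of $k-1$ items.

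Every agent has a fixed \emph{passive} ranking, which starts with her private block. Each agent in group $w$ also has a fixed \emph{active} ranking, which starts with $g_w$, then $G$, and then her private block. Let $p=1/(kr)$. In profile $\cD^w$, the agents of group $w$ are always active, the agents of the other groups are active independently with probability $p$, and everyone else is passive.

A mechanism that knows $w$ can act as follows. It gives every agent her private block. It matches group $w$ to $\{g_w\}\cup G$ by a uniformly random bijection. In every other group $w'$, it gives $g_{w'}$ to an agent who is the only active member, if there is one. A passive agent then receives at least half of each of her first $b_i$ prefixes. An active agent outside group $w$ receives her top item with probability at least $1-(k-1)p\ge1-1/r$. So every active agent receives, in expectation, at least $(1-1/r)t/k$ of her first $t$ items for $t\le k$. This extends to $k<t\le b_i$, since positions $k+1,\dots,t$ hold private items. Therefore,
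\[
c^*(\cD^w)\ge\frac{1-1/r}{k}.
\]

Now fix a mechanism $\cM$, choose a group $w^*$ uniformly at random, and draw the rankings from $\cD^{w^*}$. Let $Q$ be the set of groups whose members are all active. A realized profile has the same probability under all $\cD^w$ with $w\in Q$, and probability $0$ under the others. Given the rankings and the matching, $w^*$ is thus uniform on $Q$. Let $X_w$ be the number of items of $\{g_w\}\cup G$ that $\cM$ gives to group $w$. Since $\sum_{w\in Q}X_w\le|Q|+k-1$, we get
\[
\E[X_{w^*}]\le1+(k-1)\,\E\left[\frac1{|Q|}\right]\le1+\frac{k-1}{Np^k}\le1+\frac1r.
\]
The second inequality holds because $|Q|-1$ is binomial with parameters $N-1$ and $p^k$, so that $\E[1/|Q|]=(1-(1-p^k)^N)/(Np^k)$. The third uses $Np^k=kr$.

Hence, for some $w$, an agent of group $w$ receives at most $(1+1/r)/k$ of her first $k$ items in expectation under $\cD^w$. This gives $\sh(\cM,\cD^w)\le(1+1/r)/k^2$, and the lemma follows.
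\end{proof}

\subsection{The Top Lottery and Window Mechanisms}

Each of the two mechanisms serves a given set $A$ of agents. We write $c^*=c^*(\cD)$. The \emph{Top Lottery} gives each item to a uniformly random agent of $A$ among those who rank it first, if there are any.

\begin{lemma}\label{lem:top}
Conditioned on her ranking, every agent of $A$ receives her top item from the Top Lottery with probability at least $c^*/2$.
\end{lemma}

\begin{proof}
Let $\lambda_g$ be the expected number of agents who rank item $g$ first. A mechanism with share $c^*$ assigns $g$ with probability at least $c^*\lambda_g$, so $\lambda_g\le1/c^*$. By independence and Jensen's inequality, an agent who ranks $g$ first wins it with probability at least $1/(1+\lambda_g)\ge c^*/2$.
\end{proof}

For large quotas, a natural idea is to maximize the minimum share on the realized rankings. However, when there are very many items, some of them are likely to be unusually congested, and this can ruin a global minimum. We therefore split the ranks into randomly shifted windows and optimize each window separately.

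Let $\nu\ge\max\{5,|A|\}$ be an integer. Set $K=\nu^3$ and $\ell=\max\{5,\lceil\ln\nu\rceil\}$, so that $\ell\le\nu$. The \emph{Window} mechanism works in three phases.
\begin{itemize}
\item It draws $\sigma\in\{0,\dots,\ell-1\}$ uniformly and sets $\theta_s=K^{\sigma+s\ell}$ for $s\in\mathbb Z$. \emph{Window $s$} consists of the integers $k$ with $K\theta_s<k\le\theta_{s+1}$. The \emph{best rank} of an item is its earliest position in the ranking of an agent of $A$. Let $I_s$ be the set of items whose best rank lies in $(\theta_s,\theta_{s+1}]$.
\item For each window $s$ that contains some $k\le\max_{i\in A}b_i$, it solves a linear program with variables $\gamma$ and $z_{ig}\ge0$, for $i\in A$ and $g\in I_s\cap S_i$. The program maximizes $\gamma$ subject to $\sum_iz_{ig}\le1$ for all $g\in I_s$, and
\begin{equation}\label{eq:lp}
\sum_{g\in I_s\cap\tp_k(\succ_i)}z_{ig}\ge\gamma k\qquad\text{for all $i\in A$ and all $k\le b_i$ in window $s$}.
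\end{equation}
\item It gives each item $g$ to agent $i$ with probability $z_{ig}$, taken to be $0$ if undefined.
\end{itemize}
The sets $I_s$ are disjoint and agents receive only favorite items, so the result is a matching.

\begin{lemma}\label{lem:window}
There is a function $\tau(\nu)=(1+o(1))\ln\nu/\ln\ln\nu$ with the following property. For every $i\in A$ and $k\le b_i$, and conditioned on $\succ_i$, the Window mechanism gives agent $i$ at least $kc^*/\tau(\nu)$ items of $\tp_k(\succ_i)$ in expectation.
\end{lemma}

\begin{proof}
Let $\delta=1/(3\nu\ell^4)$, and let $L\ge3$ be the smallest integer with $(e/L)^L\le\delta$. Then $L=(1+o(1))\ln\nu/\ln\ln\nu$. We prove the lemma with $\tau(\nu)=(L+2)/(1-4/\ell)$.

Let $c=\max\{c^*,1/\nu\}$. Some mechanism guarantees share $c$ to all agents of $A$: either the optimal one for $\cD$, or the one that gives a random agent of $A$ her favorite bundle. Let $y_{ig}$ be the probability that it gives $g$ to $i$, conditioned on $\succ_i$. This is a function of $\succ_i$ alone, and $\E[\sum_{i\in A}y_{ig}]\le1$. For $k\le b_i$, the quantity
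\[
Y_i(k)=\sum_{g\in\tp_k(\succ_i)}y_{ig}
\]
lies in $[ck,k]$. Call item $g$ \emph{heavy} if $\sum_{i\in A}y_{ig}>L+2$. If we condition on the rankings of at most two agents, these agents contribute at most $2$ to the sum. The other terms are independent, lie in $[0,1]$, and have total mean at most $1$. By the Chernoff bound, $g$ is then heavy with conditional probability at most $(e/L)^L\le\delta$.

Fix an agent $i^*\in A$ and $k^*\le b_{i^*}$, and condition on $\succ_{i^*}$ from now on. Let $d$ be the integer with $K^d<k^*\le K^{d+1}$. Then $k^*$ lies in a window unless $\sigma\equiv d\pmod\ell$, which has probability $1/\ell$. Fix a value of $\sigma$ for which $k^*$ lies in a window $s$, and let $k_0$ be the smallest integer in that window.

Consider an agent $i\in A$ with $b_i\ge k_0$. Let $k_1\le b_i$ be as large as possible in window $s$, and let $g_t$ be her $t$-th item. Define
\[
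Z_i=\sum_{t=1}^{k_1}\frac{y_{ig_t}\cdot\mathbf 1[g_t\text{ is heavy}]}{Y_i(\max\{t,k_0\})}.
\]
For every $k$ with $k_0\le k\le k_1$, heavy items contribute at most $Z_iY_i(k)$ to $Y_i(k)$. Moreover,
\[
\E[Z_i\mid{\succ_i}]\le\delta\left(1+\sum_{t=k_0+1}^{k_1}\frac{Y_i(t)-Y_i(t-1)}{Y_i(t)}\right)\le\delta\left(1+\ln\frac{Y_i(k_1)}{Y_i(k_0)}\right)\le3\ell^2\delta.
\]
The second inequality uses $1-1/y\le\ln y$. The third uses $Y_i(k_1)/Y_i(k_0)\le\nu k_1/k_0\le\nu^{3\ell-2}$ and $\ln\nu\le\ell$. By Markov's inequality and a union bound, all these agents satisfy $Z_i\le1/\ell$ with probability at least $1-3\nu\ell^3\delta=1-1/\ell$.

Suppose that this event occurs. For $g\in I_s\cap S_i$, set $z_{ig}=0$ if $g$ is heavy and $z_{ig}=y_{ig}/(L+2)$ otherwise. Then $\sum_iz_{ig}\le1$. Consider a constraint $(i,k)$ in~\eqref{eq:lp}. Every item of $\tp_k(\succ_i)$ has best rank at most $k\le\theta_{s+1}$, so it lies outside $I_s$ only if its best rank is at most $\theta_s$. The number of such items is at most $\nu\theta_s<k/\nu^2\le ck/\ell$. The left-hand side of~\eqref{eq:lp} is thus at least
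\[
\frac{(1-1/\ell)\,Y_i(k)-ck/\ell}{L+2}\ge\frac{(1-2/\ell)\,c}{L+2}\cdot k.
\]
So the optimal value of the program is at least $(1-2/\ell)c/(L+2)$. Altogether, the expected number of items of $\tp_{k^*}(\succ_{i^*})$ that agent $i^*$ receives is at least
\[
\left(1-\frac1\ell\right)^2\left(1-\frac2\ell\right)\frac{ck^*}{L+2}\ge\frac{k^*c^*}{\tau(\nu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) The upper bound is Lemma~\ref{lem:top} with $A=[n]$. For the lower bound, let each agent $j\ge3$ have a fixed ranking with item $j$ first. Fix rankings $\succ$ and $\succ'$ that start with items $1$ and $2$, respectively. When agents $1$ and $2$ both report $\succ$, one of them, say agent $2$, receives item $1$ with probability at most $1/2$. Let agent $1$ always have ranking $\succ$, and let agent $2$ have $\succ$ with probability $\varepsilon$ and $\succ'$ otherwise. The share of the mechanism is at most $1/2$. Giving agent $2$ priority shows that $c^*\ge1-\varepsilon$.

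(ii) Let $A$ be the set of agents with quota greater than $h$. By the definition of $h$, we can take $\nu=\max\{5,(h+1)^{h+1}\}$, and then $\tau=\tau(\nu)=(1+o(1))h$. With probability $\tau/(\tau+2h)$, run the Window mechanism on $A$. Otherwise, run the Top Lottery on the remaining agents, whose quotas are at most $h$. By Lemmas~\ref{lem:top} and~\ref{lem:window}, the share is at least $c^*/(\tau+2h)$.

For the lower bound, fix $r$ and let $k$ be the largest integer with $k(kr)^{k+1}\le h^h$. Then $k\le h$ and $k=(1-o(1))h$. Apply Lemma~\ref{lem:planted}, and note that $r$ can be arbitrarily large. For bounded $h$, the trivial bound $\Gamma(\bb)\ge1$ suffices.

(iii) The upper bound is Lemma~\ref{lem:window} with $A=[n]$ and $\nu=n$. For the lower bound, fix $r$ and let $k$ be the largest integer with $k(kr)^{k+1}\le n$, so that $k=(1+o(1))\ln n/\ln\ln n$. Give every agent quota $k$ and apply Lemma~\ref{lem:planted}, again with $r$ arbitrarily large.
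\end{proof}

\section{Extensions and Open Problems}

A valuation is \emph{XOS} if it is a maximum of non-negative additive functions. This class contains all monotone submodular valuations with $v(\emptyset)=0$. Favorite bundles are defined as in Section~\ref{sec:subadditive}.

\begin{observation}
The guarantees of FB and LS hold for XOS valuations with UF priors.
\end{observation}

\begin{proof}
Given $v_i$ and $S_i$, choose a non-negative additive function $f\le v_i$ with $f(S_i)=v_i(S_i)$. If each item of $S_i$ is received with probability at least $q$, then $\E[v_i(M_i)]\ge\E[f(M_i)]\ge q\,v_i(S_i)$.
\end{proof}

Like the mechanisms of~\cite{CGH26}, FB is Bayesian incentive compatible. This is the most one can ask of a mechanism with gap $1$, in the following sense.

\begin{observation}
For additive valuations and UF priors, FB is Bayesian incentive compatible. No ordinal mechanism with distortion gap $1$ makes truthful reporting a dominant strategy in expectation.
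\end{observation}

\begin{proof}
Suppose that the other agents are truthful. Whichever set of $b_i$ items agent $i$ reports to FB, she receives each of them with probability $\rho$, and nothing else. So reporting $S_i$ is optimal.

For the second claim, let $\bb=(1,1,1)$. Gap $1$ forces equality in~\eqref{eq:count} for uniformly random rankings. Hence, on every profile, each item that is ranked first by someone goes to an agent who ranks it first. When all agents report $1\succ2\succ3$, some agent receives one of items $1$ and $2$ with probability at most $2/3$. If her values are $(1,0.9,0)$, her expected value is at most $2/3$. By ranking item $2$ first, she obtains $0.9$.
\end{proof}

Three questions remain open. The first is the best distortion of dominant-strategy truthful mechanisms under UF priors. The second concerns subadditive valuations, where our bound of $2$ is tight in the worst case over quota vectors, but we have not determined the optimum for each $\bb$. The third is to remove the factor $3$ in Theorem~\ref{thm:general}(ii) and find $\Gamma(\bb)$ exactly.

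\end{document}
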